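\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[theorem]{Definition}
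\newtheorem{rmk}[theorem]{Remark}

\title[Murphy's Law for the Chow Ring of Smooth Hypersurfaces]{Murphy's Law for the Chow Ring of the Stack of Smooth Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $d\ge 3$, the integral Chow rings of the stacks of smooth hypersurfaces of degree $d$ encode the degrees of the cycles on all projective schemes defined over $\Z$, modulo any prime dividing $d-1$. Consequently, already for cubics, these rings admit no presentation that is independent of the base field, and over $\C$ they do not always inject into integral cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The integral Chow ring of a smooth quotient stack, defined by Totaro \cite{Tot} and by Edidin and Graham \cite{EG}, is the ring of characteristic classes of the objects that the stack parametrizes. Many of the known computations, from that of $A^*(\mathcal M_2)$ in \cite{Vis} to the recent one of $A^*(\mathcal M_3)$ in \cite{Bis}, pass through a stack of smooth hypersurfaces.

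Fulghesu and Vistoli \cite{FV} began the study of these stacks in arbitrary dimension and degree. Let $W_{n,d}$ be the space of forms of degree $d$ in $n$ variables over a field $k$, let $Z\subset\Pro(W_{n,d})$ be the locus of singular hypersurfaces, and set
\[
\Xcal_{n,d}=[(\Pro(W_{n,d})\setminus Z)/\GL_n].
\]
The Chern classes $c_1,\dots,c_n$ of the standard representation and the hyperplane class $h$ generate the Chow ring, so that
\[
A^*(\Xcal_{n,d})=\Z[c_1,\dots,c_n,h]/I_{n,d}(k)
\]
for a homogeneous ideal $I_{n,d}(k)$. The problem is to determine this ideal.

Suppose that the characteristic is $0$ or greater than $d$. With rational coefficients, $I_{n,d}(k)$ is generated by $n$ explicit polynomials $\alpha_1,\dots,\alpha_n$ (see \cite{FV}, and \cite{DL} for complete intersections). The same polynomials generate it integrally if $d=2$ or $n=2$ \cite{Pan,EF,EFh}. One further relation is needed for plane cubics \cite{FV}, and one for plane quartics \cite{DFV}. In all these cases the answer does not depend on $k$, and one may hope for a general presentation in terms of $n$ and $d$ alone.

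We show that no such presentation exists, for any fixed $d\ge3$. In fact the general problem contains that of finding the degrees, modulo a prime, of the cycles on an arbitrary projective scheme.

\begin{maintheorem}
Let $d\ge3$, and let $p$ be a prime dividing $d-1$. Let $X\subset\Pro^N_\Z$ be a closed subscheme, and let $m\ge0$. From these data one can effectively construct an integer $n$ and a homogeneous ideal $J\subset\Z[c_1,\dots,c_n,h]$ containing $p$ such that, for every field $k$ in which $d(d-1)$ is invertible, the following are equivalent:
\begin{enumerate}[(1)]
\item $I_{n,d}(k)\subset J$;
\item every $m$-dimensional subvariety of $X_k$ has degree divisible by $p$.
\end{enumerate}
\end{maintheorem}

For $m\le N$, condition (2) says that $A^{N-m}(\Pro^N_k\setminus X_k)\otimes\F_p\ne0$. Thus the Chow rings of the stacks of smooth cubics determine the mod $2$ Chow ring of every open subscheme of a projective space that is defined over $\Z$. Suitable choices of $X$ give the following consequences.

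\begin{corol}\label{cor.fields}
Fix $d\ge3$.
\begin{enumerate}[(1)]
\item For every number field $F$, there is an $n$ such that $I_{n,d}(F)\subsetneq I_{n,d}(\ov\Q)$.
\item For every prime $\ell>d$, there is an $n$ such that $I_{n,d}(\ov\F_\ell)\ne I_{n,d}(\C)$.
\end{enumerate}
\end{corol}

\begin{corol}\label{cor.cycle}
For every $d\ge3$, there is an $n$ with the following two properties. We have $I_{n,d}(\ov\F_\ell)\ne I_{n,d}(\C)$ for infinitely many primes $\ell$, and over $\C$ the cycle class map $A^*(\Xcal_{n,d})\to H^{2*}(\Xcal_{n,d},\Z)$ is not injective.
\end{corol}

\begin{corol}\label{cor.algorithm}
Fix $d\ge3$ and a prime $p$ dividing $d-1$. An algorithm producing generators of $I_{n,d}(\Q)$ for every $n$ would decide whether a given projective variety over $\Q$ has a zero-cycle of degree prime to $p$. For $d=4$, it would decide whether a smooth plane cubic has a rational point.
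\end{corol}

The values of $n$ that we obtain are very large. We make no claim about small $n$, or about the primes that do not divide $d-1$.

The Main Theorem is a universality statement in the tradition of Mn\"ev \cite{Mn}. Results of this kind are known for motives of graph hypersurfaces \cite{BB}, for singularities of moduli spaces \cite{Vak}, and for residual gerbes \cite{BL}; we take the name ``Murphy's law'' from \cite{Vak}. The difficulty specific to our setting is that the ideal of relations receives contributions from all strata of the discriminant at once. It is therefore not enough to find one complicated stratum. We must also show that no other stratum produces the same relation.

\subsection*{Strategy of Proof and Description of Content}
In Section~\ref{preliminaries} we test relations on a generic family of forms that are invariant under an elementary abelian $p$-group. The ideal $J$ is the kernel of the corresponding evaluation map. It contains $I_{n,d}(k)$ exactly when the family has no singular member of degree prime to $p$ (Proposition~\ref{test}). Restriction to such groups goes back to Quillen \cite{Qui}; for Chow rings, see \cite{Hem}. The use of generic sections to obtain subvarieties without points of degree prime to $p$ is familiar from the work of Vishik \cite{Vsh}.

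Section~\ref{multilinear} contains the main argument. To a system of multilinear equations with rank conditions we attach a family whose singular members of degree prime to $p$ come only from solutions of the system (Theorem~\ref{reduction}). Since $p$ divides the degree of the partial derivatives, a singular point of such a member has many Galois conjugates. Counting the conditions that they impose confines the point to one coordinate subspace.

In Section~\ref{bilinear} we show that bilinear systems already encode $X$. The first step is the classical von Staudt construction, which also underlies Mn\"ev's theorem. We then express incidences by rank conditions, and we add equations that remove the degenerate solutions. The Main Theorem and its corollaries are deduced in Section~\ref{conclusion}.

\section{Preliminaries on Generic Sections and Test Families}\label{preliminaries}

Throughout the paper $q:=d-1\ge2$, the prime $p$ divides $q$, and $dq$ is invertible in $k$. All the numerical data that we construct are independent of $k$.

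\subsection{Generic Sections}
A form is \emph{generic} if its coefficients are independent indeterminates. The letter $K$ always denotes a field generated over $k$ by finitely many indeterminates, including those under discussion.

We let $K'\subset\ov K$ be the fixed field of a Sylow pro-$p$ subgroup of $\operatorname{Aut}(\ov K/K)$. It is perfect, and its finite subextensions have degree prime to $p$ over $K$. A $K$-scheme of finite type has a $K'$-point if and only if it has a closed point of degree prime to $p$.

\begin{lemma}\label{generic}
Let $\mathcal E$ be a vector bundle of rank $e$ on a $k$-scheme $Y$ of finite type. Let $\Gamma$ be a finite-dimensional vector space with a surjection $\Gamma\otimes\Ocal_Y\to\mathcal E$, let $K=k(\Gamma)$, and let $f:Y_K\to\mathcal E$ be the generic section.
\begin{enumerate}[I)]
\item For every closed subset $Z'\subset\mathcal E$, the set $f^{-1}(Z')$ is empty or has dimension at most $\dim Z'-e$, and the pullback $A_*(Z')\to A_*(f^{-1}(Z'))$ is surjective.
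\item If $Y$ is projective, then the degrees of the zero-cycles on the zero locus of $f$ are the numbers $\int c_e(\mathcal E)\cap\gamma$, with $\gamma\in A_e(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $Y\times\Gamma\to\mathcal E$ is an affine bundle, and $f^{-1}(Z')$ is the generic fiber over $\Gamma$ of the inverse image of $Z'$. This gives the bound on the dimension. Pullback along an affine bundle is surjective on Chow groups \cite[Proposition 1.9]{Ful}, and so is restriction to a generic fiber. For part II), take $Z'$ to be the zero section.
\end{proof}

We refer to the bound in part I) as a \emph{dimension count}.

\subsection{Reduction to a Diagonalizable Group}
Let $U\subset W_{n,d}$ be the open set of nonsingular forms and put $G=\GL_n\times\Gm$, where $\Gm$ scales the forms. Then $\Xcal_{n,d}=[U/G]$ and $A^*_G=\Z[c_1,\dots,c_n,h]$.

\begin{lemma}\label{diagonal}
For every closed subgroup $H$ of the diagonal torus $T\subset G$, we have $A^*_H(U)=A^*_H/I_{n,d}(k)A^*_H$.
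\end{lemma}

\begin{proof}
The map $[U/T]\to[U/G]$ is an affine bundle over a flag bundle. Hence $A^*_T(U)=A^*_G(U)\otimes_{A^*_G}A^*_T$. The map $[U/H]\to[U/T]$ is a torsor under the split torus $T/H$. Hence $A^*_H(U)$ is the quotient of $A^*_T(U)$ by the first Chern classes of the characters of $T/H$. The same holds with a point in place of $U$.
\end{proof}

\subsection{Test Families}

\begin{defi}
A \emph{test family} consists of a finite-dimensional $\F_p$-vector space $\Xi$, a product $B=\prod_{i=1}^l\Pro^{b_i}$, and $n$ variables. Each variable is given a \emph{weight} in $\Xi$ and a \emph{multidegree} in $\mathbb N^l$, and these pairs must generate $\Xi\oplus\Z^l$.

Weights and multidegrees extend additively to monomials. A monomial is \emph{invariant} if its weight is $0$. The \emph{generic form} of the family is
\[
f_t=\sum_{v}a_v(t)\,v\qquad(t\in B),
\]
where $v$ runs over the invariant monomials of degree $d$, and $a_v$ is a generic form on $B$ with the multidegree of $v$. We denote by $\Delta\subset B_K$ the closed set of those $t$ for which $f_t$ is singular.
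\end{defi}

Let $H_0$ be the diagonalizable group with character group $\Xi$. Each variable defines a line bundle on the stack $\mathcal B=B\times\mathrm BH_0$. Let $\mathcal V$ be the dual of their direct sum. Consider the homomorphism
\[
\varphi:\Z[c_1,\dots,c_n,h]\longrightarrow A^*(\mathcal B)/p=A^*(B)\otimes\Sym(\Xi),\qquad c_i\mapsto c_i(\mathcal V),\quad h\mapsto0 .
\]
The \emph{ideal of the test family} is $J:=\ker\varphi$. It does not depend on $k$.

\begin{propos}\label{test}
We have $I_{n,d}(k)\subset J$ if and only if $\Delta(K')=\emptyset$.
\end{propos}

\begin{proof}
Let $\mathcal U$ be the locus of nonsingular forms in the bundle $\mathcal W=\Sym^d\mathcal V^\vee$ on $\mathcal B$. The group $H=H_0\times\Gm^l$ acts faithfully on the variables, and $\mathcal U$ is the quotient of $U\times\prod_i(\A^{b_i+1}\setminus0)$ by $H$. By Lemma~\ref{diagonal} and excision, the kernel of
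\begin{equation}\label{restriction}
A^*(\mathcal B)/p\longrightarrow A^*(\mathcal U)/p
\end{equation}
is generated by $\varphi(I_{n,d}(k))$. We must therefore decide when \eqref{restriction} is injective.

The subbundle $\mathcal W^0\subset\mathcal W$ of invariant forms is pulled back from a bundle $W^0$ on $B$, whose generic section is $f$. Let $Z^0\subset W^0$ be the locus of singular forms. By Lemma~\ref{generic}, the groups $A_*(Z^0)$ and $A_*(\Delta)$ have the same image $\mathfrak a$ in
\[
A^*(W^0)/p=A^*(B)/p=A^*(B_K)/p .
\]
Every nonzero homogeneous ideal of this ring contains the class $[\mathrm{pt}]$ of a rational point. Thus $\mathfrak a=0$ if and only if $\Delta(K')=\emptyset$.

If $\mathfrak a=0$, then the composite of \eqref{restriction} with restriction to $(W^0\setminus Z^0)\times\mathrm BH_0$ is an isomorphism, so \eqref{restriction} is injective.

If $\mathfrak a\neq0$, take a cycle on $Z^0$ with class $[\mathrm{pt}]$ modulo $p$. It defines a cycle on $\mathcal W\setminus\mathcal U$ with class $[\mathrm{pt}]\cdot c_{\mathrm{top}}(\mathcal W/\mathcal W^0)$. This class is $[\mathrm{pt}]$ times a product of nonzero elements of $\Xi$. It is thus a nonzero element of the kernel of \eqref{restriction}.
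\end{proof}

\begin{rmk}\label{bounded}
The proof shows that, if $I_{n,d}(k)\not\subset J$, then the inclusion already fails in some degree at most $\dim B+\dim W_{n,d}$.
\end{rmk}

\section{The Hypersurfaces Associated with a Multilinear System}\label{multilinear}

\subsection{Multilinear Systems}
Let $S$ be a finite set, and let $V=\bigoplus_{a\in S}V_a$, where $V_a$ is a coordinate space of dimension $s_a\ge1$. A \emph{cone} is a closed subset of $V_{\ov K}$ that is stable under scaling each summand separately. For $\sigma\subset S$, a \emph{form of type $\sigma$} is an element of $\bigotimes_{a\in\sigma}V_a^\vee$. These forms make up a space of dimension $s_\sigma:=\prod_{a\in\sigma}s_a$. We write $\rk_\sigma(Y)$ for the dimension of the space of functions that they induce on a cone $Y$.

\begin{defi}\label{def.system}
A \emph{multilinear system} on $V$ consists of an integer $\nu$ and, for each $\sigma\subset S$ with $q$ elements, of $e_\sigma\ge0$ generic forms of type $\sigma$, called the \emph{equations}, and an integer $r_\sigma\ge1$. Setting $s=\dim V$, we require that
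\begin{itemize}
\item $2q(1+\max_a s_a)\le\nu\le s$;
\item $S$ contains $s-\nu$ disjoint subsets with $q$ elements on which $s_a=1$.
\end{itemize}
We fix such subsets and call them \emph{special}.

A \emph{solution} is a cone $Y$ defined over $K'$ on which the equations vanish, and such that $\dim Y>\nu$ and $\rk_\sigma(Y)\le r_\sigma$ for all $\sigma$.
\end{defi}

The goal of this section is the following result.

\begin{theorem}\label{reduction}
For every multilinear system there is a test family, whose indeterminates include the coefficients of the equations, such that $\Delta(K')\ne\emptyset$ if and only if the system has a solution.
\end{theorem}

\subsection{Construction of the Test Family}
Let $\Xi$ have a basis formed by elements $\eps_a$, for $a\in S$, and one more element $w$. Put $\eps_\sigma=\sum_{a\in\sigma}\eps_a$. The \emph{support} of a weight is the set of $a\in S$ such that $\eps_a$ occurs in it, and its \emph{length} is the cardinality of the support. Thus the weights of length $0$ are the multiples of $w$.

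We take $n(\chi)=n_0(\chi)+n_1(\chi)$ variables of weight $\chi$, where
\[
n_0(\chi)=\begin{cases}
R&\text{if $\chi$ has length }0,\\
M&\text{if $\chi$ has length }q,\\
M'&\text{if $\chi$ has length }>q,\\
0&\text{otherwise,}
\end{cases}
\qquad
n_1(\chi)=\begin{cases}
\nu&\text{if }\chi=0,\\
s_a&\text{if }\chi=\eps_a,\\
1&\text{if $\chi=-\eps_\sigma$, $\sigma$ special},\\
0&\text{otherwise.}
\end{cases}
\]
The integers $M$, $M'$, and $R$ are chosen below. We extend $n$, $n_0$, and $n_1$ additively to sets of weights. Notice that $n_1(\Xi)=2s$.

The variables of weight $\eps_a$ are the coordinates of $V_a$; we denote all of them together by $x$. The base $B$ has one factor for each $\sigma\subset S$ with $q$ elements. Among the variables of weight $-\eps_\sigma$, we give multidegree $0$ to $e_\sigma$ of them. The other $M_\sigma:=n(-\eps_\sigma)-e_\sigma$ have degree $1$ in the factor $\sigma$ and degree $0$ in the other factors. All the remaining variables have multidegree $0$.

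We now choose the constants in the following order.
\begin{itemize}
\item Take $M\ge e_\sigma+(r_\sigma+1)s_\sigma$ for all $\sigma$.
\item Put $B=\prod_\sigma\Pro^{M_\sigma r_\sigma}$ and $D=\dim B$.
\item Put $M'=2s+(D+1)(|\Xi|+1)$.
\item Take $R\ge M'$ such that $p^R>q^{\,n'+pD}$, where $n'$ is the number of variables whose weight has positive length.
\end{itemize}
This defines a test family. We call a weight \emph{heavy} if its length is $0$ or greater than $q$. A heavy weight is carried by at least $M'$ variables.

Write the generic form as
\begin{equation}\label{decomposition}
f_t=\sum_\sigma\ \sum_{y\text{ of weight }-\eps_\sigma}y\,g_{y,t}(x)\ +\ F_t ,
\end{equation}
where $g_{y,t}$ has type $\sigma$, and $F_t$ belongs to the span $\mathcal F$ of all the other invariant monomials of degree $d$. In particular, $\mathcal F$ contains every such monomial that involves a variable of heavy weight.

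We identify the equations of the system with the forms $g_{y,t}$ for which $y$ has multidegree $0$; these do not depend on $t$. The other $M_\sigma$ forms of type $\sigma$ depend linearly on the component $t_\sigma$ of $t$, and we call them \emph{moving}. Let $Y_t\subset V$ be the cone on which all the $g_{y,t}$ vanish.

\begin{lemma}\label{amplify}
The system has a solution if and only if $\dim Y_t>\nu$ for some $t\in B(K')$.
\end{lemma}

\begin{proof}
Let $Y$ be a solution. The vanishing on $Y$ of the moving forms of type $\sigma$ amounts to at most $M_\sigma r_\sigma$ linear conditions on $t_\sigma$, defined over $K'$. Hence $Y\subset Y_t$ for some $t\in B(K')$.

Conversely, the set of $M_\sigma\times s_\sigma$ matrices whose kernel has dimension greater than $r_\sigma$ is empty or has codimension
\[
(r_\sigma+1)(M_\sigma-s_\sigma+r_\sigma+1)>M_\sigma r_\sigma .
\]
By a dimension count, for every $t$ the moving forms of type $\sigma$ span a subspace of codimension at most $r_\sigma$. Thus $\rk_\sigma(Y_t)\le r_\sigma$. If $t\in B(K')$ and $\dim Y_t>\nu$, then $Y_t$ is a solution.
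\end{proof}

Theorem~\ref{reduction} is therefore a consequence of the next statement.

\begin{propos}\label{key}
For $t\in B(K')$, the form $f_t$ is singular if and only if $\dim Y_t>\nu$.
\end{propos}

\begin{proof}[Proof of sufficiency]
Restrict the partial derivatives of $f_t$ to the subspace $V\times\A^R$ with coordinates $x$ and the variables of weight $w$. The weight of a monomial of degree $q$ in these coordinates has length at most $q$, and its coefficients add up to $q=0$ in $\F_p$. If the length is $q$, then the monomial is of some type $\sigma$.

It follows that the only derivatives that can be nonzero on $V\times\A^R$ are the $g_{y,t}$ and the $R+\nu$ derivatives with respect to the variables of weight $0$. If $\dim Y_t>\nu$, then the latter have a common nontrivial zero on $Y_t\times\A^R$.
\end{proof}

The rest of this section proves necessity. We fix $t\in B(K')$ such that $f_t$ is singular, and we scale the coordinates of each $t_\sigma$ so that one of them is $1$. We also fix a singular point $P\in\ov K^{\,n}$ of $f_t$ with one coordinate equal to $1$. Its conjugates over $K'$ are singular points with the same set of nonzero coordinates. Let $\Sigma\subset\Xi$ be the set of weights of these coordinates.

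\subsection{A Singular Point Has Many Conjugates}

\begin{lemma}\label{conjugates}
There are a weight $\omega\in\F_pw$ and conjugates $P_1,\dots,P_{D+1}$ of $P$ whose components of weight $\omega$ are linearly independent.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_{R+\nu}$ be the variables of weight $0$. The derivatives $\partial f/\partial z_i$ form a section of $\Ocal(q)^{\oplus(R+\nu)}$ on the projective bundle $\Pro(\mathcal V)$ over $B$. For every variable $v$, the monomials $z_iv^q$ are invariant, because $p$ divides $q$. Where $v\ne0$, their gradients with respect to $z$ are linearly independent; if $v$ is one of the $z_i$, we use here that $d$ is invertible.

Hence Lemma~\ref{generic} applies, and the degree of every closed point of the zero locus is divisible by $q^{R+\nu}$. It follows that every closed point of the singular locus of $f_t$ in $\Pro^{n-1}_{K'}$ has degree divisible by $p^R$.

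The conjugates of $P$ span a subspace $\Lambda$ defined over $K'$, say of dimension $\lambda$. The singular locus meets $\Pro(\Lambda)$ in a nonempty set that is cut out by $\lambda$ general combinations of the partial derivatives. By B\'ezout's theorem, the degrees of its components add up to at most $q^\lambda$. A general linear section then gives a closed point of degree at most $q^\lambda$.

Thus $q^\lambda\ge p^R$, and so $\lambda>n'+pD$. Since there are $p$ weights of length $0$, the projection of $\Lambda$ to one of the corresponding weight spaces has dimension greater than $D$.
\end{proof}

Let $k_1\subset\ov K$ be the field generated over $k$ by the coordinates of $t$ and by the indeterminates that occur in the forms $g_{y,t}$. Let $\tau_i$ be the transcendence degree of $P_i$ over $k_1(P_1,\dots,P_{i-1})$. Consider the forms in $\mathcal F_{\ov K}$ whose differentials vanish at $P_1,\dots,P_{i-1}$, and let $\mathcal G_i$ be the space of their differentials at $P_i$. We regard $\mathcal G_i$ as a space of linear forms.

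\begin{lemma}\label{count}
We have $\dim\mathcal G_1<n(\Sigma)+D$. Moreover, there is an index $i\le D+1$ such that $\dim\mathcal G_i\le\tau_i<n(\Sigma)$.
\end{lemma}

\begin{proof}
Suppose that $e$ indeterminates occur in $F$. Then $\trdeg(\ov K/k_1)\ge e-D$. The coefficients of $F_t$ are $\dim\mathcal F$ linearly independent $k_1$-linear combinations of these indeterminates, so $\trdeg(\ov K/k_1(F_t))\le e-\dim\mathcal F$. Therefore
\[
\trdeg(k_1(F_t)/k_1)\ge\dim\mathcal F-D .
\]
By \eqref{decomposition}, the condition that $f_t$ be singular at $P_1,\dots,P_j$ is an inhomogeneous linear system for $F_t$ over $k_1(P_1,\dots,P_j)$. Its rank is $\sum_{i\le j}\dim\mathcal G_i$. Comparing transcendence degrees, we obtain
\[
\sum_{i\le j}(\dim\mathcal G_i-\tau_i)\le D .
\]
Since one coordinate of $P_i$ is $1$, we have $\tau_i<n(\Sigma)$. Now take $j=1$ and $j=D+1$.
\end{proof}

\subsection{The Weights of a Singular Point}
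We fix an index $i$ as in Lemma~\ref{count}. Put $C=\Sigma-\omega$, so that $0\in C$. For $\gamma\in C$, choose a variable $v_\gamma$ of weight $\gamma+\omega$ that does not vanish at $P$. Since $q\omega=0$, the monomial $v_\gamma v_{\gamma'}v_0^{q-2}$ has weight $\gamma+\gamma'$.

The map $\chi\mapsto\omega-\chi$ preserves lengths and sends $\Sigma$ onto $-C$. Consequently,
\begin{equation}\label{balance}
n_0(-C)=n_0(\Sigma),\qquad n(-C)\ge n(\Sigma)-2s .
\end{equation}

\begin{lemma}\label{closed}
If $\gamma,\gamma'\in C$ and $\gamma+\gamma'$ is heavy, then $\gamma+\gamma'\in C$.
\end{lemma}

\begin{proof}
Suppose not. For each $\chi\in C\cup\{\gamma+\gamma'\}$, we have a monomial of degree $q$ and weight $\chi$ that does not vanish at $P_1$, namely $v_\chi v_0^{q-1}$ or $v_\gamma v_{\gamma'}v_0^{q-2}$. Multiply it by a linear form $\lambda$ of weight $-\chi$ that vanishes at $P_1$. The product lies in $\mathcal F$, and its differential at $P_1$ is a nonzero multiple of $\lambda$. Hence
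\[
\dim\mathcal G_1\ge n(-C)+M'-|\Xi|>n(\Sigma)+D ,
\]
which contradicts Lemma~\ref{count}.
\end{proof}

\begin{lemma}\label{separate}
For every heavy weight $\chi\in\Sigma$, there is a linear form $\ell_\chi$ of weight $\chi$ that vanishes at $P_1,\dots,P_{i-1}$ and takes the value $1$ at $P_i$.
\end{lemma}

\begin{proof}
The form $\ell_\omega$ exists by Lemma~\ref{conjugates}. Let $\gamma\in C$, and let $\lambda$ be a linear form of weight $-\gamma$ vanishing at $P_1,\dots,P_i$. The product $\lambda\,\ell_\omega v_\gamma v_0^{q-2}$ shows that $\lambda\in\mathcal G_i$. By \eqref{balance},
\[
\tau_i\ge\dim\mathcal G_i\ge n(\Sigma)-2s-(D+1)|\Xi|>n(\Sigma)-M'+D .
\]
If $\ell_\chi$ did not exist, then the component of weight $\chi$ of $P_i$ would lie in the span of those of $P_1,\dots,P_{i-1}$. This would give $\tau_i\le n(\Sigma)-n(\chi)+D$, which is impossible because $n(\chi)\ge M'$.
\end{proof}

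\begin{lemma}\label{nozero}
We have $0\notin\Sigma$. Consequently $\omega\ne0$, $C\cap\F_pw=\{0\}$, and $\Sigma\cap(-C)=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $0\in\Sigma$, so that $\ell_0$ is defined. Choose linear forms $\lambda_1,\dots,\lambda_i$ of weight $\omega$ that are dual to $P_1,\dots,P_i$. For every form $Q$ of degree $q$ and weight $0$, the form
\[
\ell_0\cdot\Big(Q-\sum_{j<i}Q(P_j)\lambda_j^q\Big)\in\mathcal F
\]
has zero differential at $P_1,\dots,P_{i-1}$. Its differential at $P_i$ is $Q(P_i)\ell_0+\mathrm dQ(P_i)$.

Taking $Q=\ell_0^q$, we see that $\ell_0\in\mathcal G_i$, since $d$ is invertible. Hence $\mathrm dQ(P_i)\in\mathcal G_i$ for all $Q$. Now take $Q=v_\gamma^{q-1}v$, where $v$ runs over the variables with the same weight as $v_\gamma$. Since $q$ is invertible, $\mathcal G_i$ contains all these variables. Thus $\dim\mathcal G_i\ge n(\Sigma)$, contrary to the choice of $i$.

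We have shown that $-\omega\notin C$; in particular, $\omega\ne0$. By Lemma~\ref{closed}, the set $C\cap\F_pw$ is a proper subgroup of $\F_pw$, so it is trivial. The same lemma shows that $-\omega$ is not a sum of two elements of $C$. This is the last assertion.
\end{proof}

\begin{lemma}\label{nolong}
The set $\Sigma$ contains no weight of length at least $q$.
\end{lemma}

\begin{proof}
Let $E$ be the set of weights outside $\Sigma$ that can be written as $-(\gamma+\gamma')$, where $\gamma,\gamma'\in C$ and $\gamma$ is heavy. If $v$ is a variable of such a weight, then $v$ vanishes at all the conjugates of $P$, and the form $v\,\ell_{\gamma+\omega}v_{\gamma'}v_0^{q-2}$ shows that $v\in\mathcal G_i$. Hence
\begin{equation}\label{Ecount}
n(E)\le\dim\mathcal G_i\le\tau_i<n(\Sigma).
\end{equation}
By Lemma~\ref{nozero}, we have $0\in-C\subset E$. So \eqref{balance} and \eqref{Ecount} give
\begin{equation}\label{excess}
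n_1(\Sigma)>n_1(E)\ge\nu .
\end{equation}

Suppose that the lemma is false. Take $\gamma\in C$ of maximal length, which is then at least $q$. Every nonzero $\gamma'\in C$ has positive length. Its support meets that of $\gamma$, since otherwise $\gamma+\gamma'$ would be a longer element of $C$ by Lemma~\ref{closed}. If $\gamma$ had length at most $2q$, we would get $n_1(\Sigma)\le2q(1+\max s_a)\le\nu$, contradicting \eqref{excess}. Thus $\gamma$ has length greater than $2q$. By Lemma~\ref{closed}, its multiples lie in $C$; in particular, $-\gamma\in C$.

For a special set $\sigma$, put
\[
\Omega_\sigma=\{\eps_a\mid a\in\sigma\}\cup\{-\eps_\sigma\}.
\]
These are $q+1$ weights with sum $0$, and $n_1$ takes the value $1$ on each of them. We claim that
\begin{equation}\label{special}
n_1(\Sigma\cap\Omega_\sigma)\le q-1+n_1(E\cap\Omega_\sigma).
\end{equation}
We may assume that $\Sigma$ contains $\Omega_\sigma\setminus\{\chi\}$ for some $\chi\in\Omega_\sigma$, and it suffices to show that $\chi\in E$.

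Add to $\gamma$, one at a time, the $q$ elements $\chi'-\omega$ with $\chi'\in\Omega_\sigma\setminus\{\chi\}$. Their supports lie in $\sigma$, so all the partial sums have length greater than $q$. By Lemma~\ref{closed}, the total $\gamma-\chi$ lies in $C$. If $\chi$ were in $\Sigma$, we could add $\chi-\omega$ and then $-\gamma$, obtaining $-\omega\in C$. This contradicts Lemma~\ref{nozero}. Hence $\chi\notin\Sigma$, and $\chi=-((\gamma-\chi)+(-\gamma))$ lies in $E$. This proves \eqref{special}.

The nonzero weights outside the sets $\Omega_\sigma$ contribute $s-q(s-\nu)$ to $n_1(\Xi)$. Summing \eqref{special} over the $s-\nu$ special sets, we get
\[
n_1(\Sigma)\le\nu+\sum_\sigma n_1(E\cap\Omega_\sigma)\le n_1(E),
\]
which contradicts \eqref{excess}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{key}]
By Lemmas \ref{nozero} and \ref{nolong}, the point $P_i$ lies in the subspace $V\times\A^R$ with coordinates $x$ and the variables of weight $\omega$. A monomial of degree $q$ and weight $\eps_\sigma$ in these coordinates is of type $\sigma$. So $\partial f_t/\partial y$ restricts to $g_{y,t}$ on this subspace, and $P_i\in Y_t\times\A^R$.

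The set $Y_t\times\A^R$ is defined over $k_1$ and is stable under scalars. Hence $\tau_i<\dim Y_t+R$. On the other hand, \eqref{Ecount} gives $\tau_i\ge n(0)=R+\nu$. Therefore $\dim Y_t>\nu$.
\end{proof}

\section{The Universality of Bilinear Systems}\label{bilinear}

We fix $X\subset\Pro^N_\Z$ and $m$ as in the Main Theorem, and we may assume $N\ge1$. We say that $X_k$ is \emph{isotropic} if it has an $m$-dimensional subvariety of degree prime to $p$.

\subsection{Incidence Problems}
An \emph{incidence problem} is a finite list of conditions on finitely many unknown points of $\Pro^3$. Each condition states either that three of the points lie on a line, or that one of them lies on a given plane. Points are allowed to coincide. Each plane is used once, and the planes are generic: their affine coordinates are part of a system of indeterminates that generates $K$.

\begin{lemma}\label{staudt}
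There is an incidence problem that has a solution in $\Pro^3(K')$ if and only if $X_k$ is isotropic.
\end{lemma}

\begin{proof}
Fix each of three points $O_0,O_1,O_2$ by three planes. With one plane each, fix a point $E_1$ on the line $O_0O_1$, a point $E_2$ on $O_0O_2$, and $m(N+1)$ further points on $O_0O_1$. Choose coordinates in the plane $O_0O_1O_2$ such that the $O_j$ are the coordinate points, $E_1=[1:1:0]$, and $E_2=[1:0:1]$.

The further points are of the form $[1:\beta_{ij}:0]$, with $1\le i\le m$ and $0\le j\le N$. Each $\beta_{ij}$ is an affine coordinate of its own plane, in a frame that depends only on the first eleven planes. So the $\beta_{ij}$ are algebraically independent, and $K$ is purely transcendental over $k(\beta)$. Let $X_\beta$ be the section of $X$ by the $m$ hyperplanes $\sum_j\beta_{ij}x_j=0$. By Lemma~\ref{generic}, the scheme $X_k$ is isotropic if and only if $X_\beta(K')\ne\emptyset$.

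We represent $u=u_1/u_0\in\Pro^1$ by the point $[u_0:u_1:0]$. The point $[0:1:-1]$ is the intersection of $E_1E_2$ and $O_1O_2$. Projecting from it and then from $E_1$, we obtain $[u_0:0:u_1]$ and $[0:u_0:-u_1]$. Projecting instead from $O_2$ and then from $O_0$, we obtain $[u_0:u_1:u_0]\in O_1E_2$ and $[0:u_1:u_0]$. All these steps are expressed by collinearity conditions.

The points $[u_0:u_1:0]$, $[0:v_0:-v_1]$, $[z_0:0:z_1]$ are collinear if and only if
\[
u_1v_1z_0=u_0v_0z_1 .
\]
The points $[u_0:u_1:0]$, $[0:v_1:v_0]$, $[z_0:z_1:z_0]$ are collinear if and only if
\[
(u_1v_0+u_0v_1)z_0=u_0v_0z_1 .
\]
Thus we can impose $z=uv$ and $z=u+v$, where $0\cdot\infty$ and $\infty+\infty$ may take any value. We can impose $v=1/u$ by requiring $uv=1$. We can also impose that at least one of several elements is $0$, by requiring an iterated product to be $0$.

It follows that we can impose that $u\in(\Pro^1)^l$ belongs to any given closed subscheme $X'$ defined over $\Z[\beta]$. Indeed, take one of the $2^l$ standard affine charts and an equation of $X'$ in it. Evaluate the equation by a fixed sequence of sums and products, and require that the result or the inverse of one of the chart coordinates be $0$. Inside the chart this says that the equation holds. Outside the chart it can always be satisfied. We do this for all the charts and all the equations.

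Finally, let $X'$ be the image in $\prod_{i<j}\Pro^1$ of the scheme of pairs $(x,u)$ such that $x\in X_\beta$ and $u_{ij,0}\,x_j=u_{ij,1}\,x_i$ for all $i<j$. For given $u$, these linear equations have at most one solution $x\in\Pro^N$, because a two-dimensional space of vectors projects isomorphically to some pair of coordinates. Hence $X'(K')\ne\emptyset$ if and only if $X_\beta(K')\ne\emptyset$.
\end{proof}

\subsection{Points of a Bilinear System}

\begin{defi}
A \emph{bilinear system} is a finite graph without loops, possibly with multiple edges, with the following data. Each vertex $a$ carries a space $V_a$ of dimension $s_a$. Each edge $ab$ carries a generic bilinear form on $V_a\times V_b$. Some sets $\sigma$ of one or two vertices carry a \emph{bound} $r_\sigma\ge1$.

A cone $Y\subset\bigoplus V_a$ is \emph{admissible} if $\rk_\sigma(Y)\le r_\sigma$ for these sets. A \emph{point} of the system is an element $(x_a)\in\prod\Pro(V_a)(\ov K)$ at which the forms of all the edges vanish, and such that the cone over the set of its $K'$-conjugates is admissible.
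\end{defi}

Scale $x_a$ so that one of its coordinates is $1$, and let $B_a\subset\ov K$ be the $K'$-span of its coordinates. By Galois descent, the cone over the conjugates satisfies
\[
\rk_{\{a\}}=\dim_{K'}B_a,\qquad \rk_{\{a,b\}}=\dim_{K'}B_aB_b ,
\]
where $B_aB_b$ is the span of the products. Also, $\dim B_a$ is the dimension of the smallest $K'$-subspace $\Lambda_a\subset V_a$ whose extension to $\ov K$ contains $x_a$.

We fix a power $r\ge20$ of $p$.

\begin{propos}\label{points}
There is a bilinear system that has a point if and only if $X_k$ is isotropic. In that case, it has a point defined over an extension $L$ of $K'$ of degree $r$.
\end{propos}

\begin{proof}
We realize the incidence problem of Lemma~\ref{staudt} in four steps.

\emph{Step 1: a point that lies on no cubic.}
Take three vertices of dimensions $2$, $r$, and $4$. Join the first two by $r$ edges and the last two by three edges. We denote the last vertex by $*$ and its coordinate by $\xi\in\Pro^3$.

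The universal zero locus of these forms is a vector bundle over $\Pro^1\times\Pro^{r-1}\times\Pro^3$, so it is integral. Specialize the first $r$ forms to $(\theta_1-a_j\theta_0)y_j$, with distinct $a_j\in\ov k$. They have $r$ reduced common zeros, lying over the coordinate points of $\Pro^{r-1}$. The last three forms can then be chosen so that these zeros extend transversally, with any $r$ prescribed values of $\xi$. As $r\ge20$, we can prescribe points that lie on no cubic surface.

By properness, the generic zero locus is a single separable closed point of degree $r$, and its $r$ values of $\xi$ lie on no cubic. Since $r$ is a power of $p$, it remains a single point $\Spec L$ over $K'$. Thus no nonzero form of degree at most $3$ over $K'$ vanishes at $\xi$.

For a line $\ell$ and a point $Q$ of $\Pro^3_{K'}$, let $U_\ell$ and $U_Q$ be the spaces of linear forms over $K'$ that vanish on them.

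\emph{Step 2: unknown lines.}
A \emph{line vertex} is a vertex $a$ of dimension $2$, $3$, or $4$, joined to $*$ by one edge, with bound $r_{\{a\}}=2$. The edge identifies $V_a$ with a generic space of linear forms on $\Pro^3$, and it says that $x_a$ vanishes at $\xi$.

Hence $\dim\Lambda_a\ne1$, and so $\Lambda_a=U_\ell$ for a line $\ell$ over $K'$. If $\lambda_1,\lambda_2$ is a basis of $U_\ell$, then $x_a$ is proportional to $\lambda_2(\xi)\lambda_1-\lambda_1(\xi)\lambda_2$. Thus $B_a$ is a scalar multiple of $U_\ell(\xi)$. Conversely, this formula gives a value of $x_a$ over $L$ for every $K'$-line with $U_\ell\subset V_a$.

If $s_a=4$, the line $\ell$ is arbitrary. If $s_a=3$, it passes through a given generic point. If $s_a=2$, it is a given generic line.

\emph{Step 3: unknown points.}
A \emph{point vertex} is a vertex $c$ of dimension $19$, joined to $*$ by six edges, with bounds $r_{\{c\}}=3$ and $r_{\{c,*\}}=9$. We claim that $B_c$ is a scalar multiple of $U_Q(\xi)$ for some $Q\in\Pro^3(K')$.

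Let $y=(y_1,\dots,y_b)$ be the coordinates of $x_c$ in a basis of $\Lambda_c$; they form a basis of $B_c$. A \emph{relation} is a tuple $(\lambda_j)$ of linear forms over $K'$ such that $\sum\lambda_j(\xi)y_j=0$. The restrictions of the six edge forms to $V_*\times\Lambda_c$ are relations.

If $b=1$, there is no nonzero relation. The vanishing of the six restrictions imposes $24$ conditions on $\Lambda_c\in\Pro^{18}$, so this case is excluded by a dimension count.

If $b=2$, the two entries of a nonzero relation are linearly independent, and any two relations satisfy $\lambda_1\lambda_2'=\lambda_2\lambda_1'$. So all relations are proportional. The six restrictions therefore form a $6\times8$ matrix of rank at most $1$. This imposes $35$ conditions on a Grassmannian of dimension $34$, and is also excluded.

Hence $b=3$. The bound $r_{\{c,*\}}=9$ provides three independent relations, which we take as the rows of a matrix $\Phi$. The cubic $\det\Phi$ vanishes at $\xi$, so it is zero.

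A matrix of rank one whose entries are forms of a given degree is the product of a column and a row of forms. If $\Phi$ had rank one, one of these factors would be constant. Then the rows of $\Phi$ or the $y_j$ would be dependent over $K'$. So $\Phi$ has rank two, and its adjugate is the product of a column $\psi$ and a row $\psi'$, whose degrees add up to $2$.

The adjugate does not vanish at $\xi$. Hence $y$ is proportional to $\psi(\xi)$, and $\psi$ is not constant. Since $\psi'\Phi=0$, the row $\psi'$ is not constant either. Thus the entries of $\psi$ are three independent linear forms, and the claim follows.

Conversely, given $Q\in\Pro^3(K')$, we look for $x_c=\psi(\xi)$ with $0\ne\psi\in U_Q\otimes V_c$. This space has dimension $57$. For each edge we require a quadratic form that vanishes at $Q$ to be zero. These are at most $6\cdot9=54$ linear conditions, so $\psi$ exists. Then $x_c$ is defined over $L$, and $B_c$ lies in a scalar multiple of $U_Q(\xi)$. Both bounds hold.

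\emph{Step 4: incidences.}
The space of quadrics $U_\ell U_Q$ has dimension $5$ if $Q\in\ell$, and $6$ otherwise. So the bound $r_{\{a,c\}}=5$ expresses the incidence $Q\in\ell$. With one line vertex of dimension $4$, we can now require three points to be collinear.

Next, use new line vertices to introduce a given generic line $\ell_0$ and an unknown line $\ell$ through a given generic point $Q_0$. Require that $\ell$ contain $Q$ and an unknown point of $\ell_0$. This is possible if and only if $Q$ lies on the plane spanned by $Q_0$ and $\ell_0$. The coefficients of the two new edges amount to the choice of this plane, of a point and a line in it, and of bases of $U_{Q_0}$ and $U_{\ell_0}$. They thus generate a purely transcendental extension of the field of the plane. Hence the planes obtained in this way are generic, and Lemma~\ref{staudt} applies.
\end{proof}

\subsection{Elimination of the Degenerate Cones}
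Theorem~\ref{reduction} detects the dimension of a cone. A cone can have large dimension without coming from a point, since it may vanish in some summands and be larger in others. We now enlarge the system so that this cannot happen.

For a cone $Y$ that is defined and irreducible over $K'$, we put
\[
\dim^*Y:=\dim Y-\#\{\text{edges whose form does not vanish on }Y\}.
\]

\begin{theorem}\label{universal}
There are a bilinear system and an integer $\nu_0\le\sum s_a$ such that the following are equivalent:
\begin{enumerate}[(1)]
\item $X_k$ is isotropic;
\item there is an admissible cone of dimension $\nu_0$ over $K'$ on which the forms of all the edges vanish;
\item there is an admissible cone $Y$, defined and irreducible over $K'$, such that $\dim^*Y\ge\nu_0$.
\end{enumerate}
\end{theorem}

We start from the system of Proposition~\ref{points}, whose vertices and edges we call \emph{old}. Put $g=3r$. To each old vertex $a$ we attach $3s_a$ copies of the following graph, which we call \emph{guards}:
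\[
\xymatrix@R=12pt{
a\ar@{-}[r]&b_0\ar@{-}[r]&b_1\ar@{-}[r]\ar@{-}[d]&b_2\ar@{-}[r]\ar@{-}[d]&\cdots\ar@{-}[r]&b_g\ar@{-}[d]\\
&&l_1\ar@{-}[dr]&l_2\ar@{-}[d]&\cdots&l_g\ar@{-}[dll]\\
&&&o&&
}
\]
The vertices $b_j$ and $l_j$ have dimension $2$, and any two of them in the same guard carry the bound $3$. The vertex $o$ has dimension $g+3$ and carries the bound $g$. We set
\[
\nu_0=\#\{\text{vertices}\}+2\,\#\{\text{guards}\}.
\]

Let $Y'$ be an irreducible admissible cone over $\ov K$, with generic point $(x_a)$. A \emph{defect} is a vertex with $x_a=0$, or an edge whose form does not vanish on $Y'$. Let $K_1$ be the field generated over $\ov K$ by the points $[x_a]\in\Pro(V_a)$, for the old vertices with $x_a\ne0$. The form on the edge $ab_0$ gives a map $V_a\to V_{b_0}^\vee$. We call the guard \emph{active} if the image of $x_a$ is nonzero and defines a nonconstant point of $\Pro(V_{b_0}^\vee)$.

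\begin{lemma}\label{guard}
Suppose that a guard has $\delta$ defects, where we count the edge $ab_0$ but not the vertex $a$. Then the points $[x_c]$ of its nonzero vertices $c\neq a$ have transcendence degree at most $2+\delta$ over $K_1$. If the guard is active, the inequality is strict.
\end{lemma}

\begin{proof}
Let $\delta_1$ be the number of defects among the vertices $b_j$ and the edges $b_{j-1}b_j$ and $b_jl_j$, for $1\le j\le g$. Call $l_j$ \emph{live} if neither $l_j$ nor the edge $l_jo$ is a defect, and let $g-\delta_2$ be the number of live vertices. Let $\tau$ be the transcendence degree of the points of the guard over $\ov K$. We first prove that
\begin{equation}\label{guard.bound}
\tau\le2+\delta_1+\delta_2 .
\end{equation}

By the bounds $3$, the points of any two nonzero vertices of dimension $2$ satisfy a nontrivial bilinear relation. So all these points together have transcendence degree at most $1$. We may thus assume $x_o\ne0$.

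Remove the defects from the tree formed by the $b_j$ and the $l_j$. In each remaining component, the points differ by constant projectivities. The vertices $b_0$ and $l_j$ are leaves of the tree, and the others have valence at most $3$. Hence there are at most $1+2\delta_1$ components.

The vector $x_o$ lies in the kernel of a $(g-\delta_2)\times(g+3)$ matrix, with one row for each live vertex. This matrix is the value of a generic section on a product of at most $1+2\delta_1$ projective lines. If its rank is $g-\delta_2-e$, then a dimension count gives
\[
e(e+3+\delta_2)\le1+2\delta_1 .
\]
The projectivized kernel has dimension $2+\delta_2+e$, so $\tau\le3+\delta_2+e$. If $\delta_1\ge1$, the displayed inequality gives $e\le\delta_1-1$, and \eqref{guard.bound} follows.

If $\delta_1=0$, there is a single projective line, and the matrix has maximal rank at all of its points. We get an exact sequence on $\Pro^1$
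\[
0\to\mathcal K\to V_o\otimes\Ocal\to\Ocal(1)^{\oplus(g-\delta_2)}\to0 .
\]
Its dual shows that $V_o^\vee\to H^0(\mathcal K^\vee)$ is injective, so the fibers of $\mathcal K$ span $V_o$. If $\tau=3+\delta_2$, then $([x_{b_1}],[x_o])$ is the generic point of $\Pro(\mathcal K)$. Then $\rk_{\{o\}}(Y')=g+3$, which violates the bound. This proves \eqref{guard.bound}, and hence the first assertion.

Suppose that the guard is active. If $b_0$ or $ab_0$ is a defect, then $\delta>\delta_1+\delta_2$. Otherwise $[x_{b_0}]$ is nonconstant and defined over $K_1$, so the transcendence degree over $K_1$ is at most $\tau-1$. In both cases the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Assume (1), and take a point of the old system over $L$. In each guard, solve successively the linear equations for the points $x_{b_j}$ and $x_{l_j}$ over $L$. Any two of them differ by a projectivity defined over $K$, so the bounds $3$ hold. The $g$ equations at $o$ vanish on a three-dimensional subspace defined over $L$, whose conjugates span a space of dimension at most $3r=g$. Take the product of these subspaces with the lines spanned by all the other $x_a$. The union of its conjugates satisfies (2).

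To obtain (3) from (2), take a component of maximal dimension.

Assume (3), and let $Y'$ be a geometric component of $Y$. The components are conjugate, so they all have the same defects. Let $a$ be an old vertex such that $[x_a]$ is defined and nonconstant. Choose a two-dimensional subspace $\Lambda$ in the span of the image of $Y'$ in $V_a$. For each guard at $a$ that is not active, the form on $ab_0$ is degenerate on $\Lambda\times V_{b_0}$. By a dimension count on the Grassmannian, this happens for at most $2(s_a-2)$ guards. Hence at least $s_a$ guards at $a$ are active. On the other hand, $[x_a]$ contributes at most $s_a-1$ to $\trdeg(K_1/\ov K)$.

The dimension of $Y'$ is the number of its nonzero vertices plus the transcendence degree of the corresponding projective points. Lemma~\ref{guard} therefore gives
\[
0\le\dim^*Y-\nu_0\le\trdeg(K_1/\ov K)-\#\{\text{active guards}\}-\#\{\text{old defects}\}.
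\]
It follows that there is no old defect, and that $[x_a]$ is constant for every old vertex. These constants form a point of the old system. By Proposition~\ref{points}, $X_k$ is isotropic.
\end{proof}

\section{The Ideal of Relations}\label{conclusion}

\subsection{Proof of the Main Theorem}
We turn the bilinear system of Theorem~\ref{universal} into a multilinear one. Let $S_0$ be its set of vertices, and put $s_0=\sum_{a\in S_0}s_a$. We obtain $S$ by adding $j$ \emph{auxiliary} elements with $s_a=1$, and we set $\nu=\nu_0+j-1$. The number $s-\nu=s_0-\nu_0+1$ does not depend on $j$. So we can take $j\ge s_0-\nu_0+q$ large enough that the two requirements of Definition~\ref{def.system} hold, and that each edge can be given its own set of $q-2$ auxiliary elements.

The equations are the forms of the edges, each multiplied by its $q-2$ auxiliary coordinates. For $\sigma\subset S$ with $q$ elements, we let $r_\sigma$ be the bound of $\sigma\cap S_0$ if that set carries one, and $s_\sigma$ otherwise.

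If $X_k$ is isotropic, take a cone $Y$ as in Theorem~\ref{universal}(2). Then $Y\times\A^j$ is a solution.

Conversely, suppose that there is a solution. We may assume that it is irreducible over $K'$. Being a cone, it is the product of a cone $Y\subset\bigoplus_{a\in S_0}V_a$ and a coordinate subspace of $\A^j$, say of codimension $e$. We have $\dim Y-e\ge\nu_0$. Thus $e\le s_0-\nu_0$, and at least $q$ auxiliary coordinates are nonzero on the solution. It follows that $Y$ is admissible. If the form of an edge does not vanish on $Y$, then one of the auxiliary coordinates of that edge vanishes. Hence $\dim^*Y\ge\dim Y-e\ge\nu_0$, and $X_k$ is isotropic by Theorem~\ref{universal}.

Let $n$ be the number of variables of the test family given by Theorem~\ref{reduction}, and let $J$ be its ideal. By Proposition~\ref{test},
\[
I_{n,d}(k)\not\subset J\iff\Delta(K')\ne\emptyset\iff X_k\text{ is isotropic}.
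\]
The scheme $X'$ of Lemma~\ref{staudt} and the kernel $J$ can be computed by elimination, and all the other steps are explicit. This proves the Main Theorem.\qed

\subsection{The Ideal of Relations Depends on the Base Field}

\begin{proof}[Proof of Corollary~\ref{cor.fields}]
Choose a prime $p$ dividing $d-1$, and take $m=0$. For (1), let $X\subset\Pro^1_\Z$ be given by $x_1^p=\ell x_0^p$, where $\ell$ is a prime unramified in $F$. Then $X_F$ is a point of degree $p$. So $J$ contains $I_{n,d}(F)$, but it does not contain the larger ideal $I_{n,d}(\ov\Q)$. For (2), take $X=\Spec\F_\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.algorithm}]
Take $m=0$, and test whether the generators of $I_{n,d}(\Q)$ lie in $J$. By Riemann--Roch, a smooth plane cubic has a rational point if and only if it has a zero-cycle of degree prime to $3$.
\end{proof}

\subsection{The Cycle Class Map Is Not Injective}

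\begin{proof}[Proof of Corollary~\ref{cor.cycle}]
Choose a prime $p$ dividing $d-1$. Let $E$ be an elliptic curve over a number field, with geometric endomorphism ring $\Z[\phi]$, where $\phi^2=-p$ and $\phi$ is defined over that field. The N\'eron--Severi group of $E\times E$ is the orthogonal sum of $\End(E)$ and the hyperbolic plane spanned by the two fibers $F_1,F_2$. The intersection form on $\End(E)$ is $(\psi,\psi')\mapsto-\operatorname{tr}(\psi\widehat{\psi'})$.

Embed $E\times E$ in $\Pro^N$ by a divisor of class $\phi+pj(F_1+F_2)$, with $j$ large. Let $X$ be the closure of its image in $\Pro^N_\Z$, so that $X_\C$ is a union of conjugate surfaces. Since $\operatorname{tr}\phi=0$ and $\operatorname{tr}(\phi\widehat\phi)=2p$, every curve in $X_\C$ has degree divisible by $p$.

Let $\ell$ be a large prime that is inert in $\Q(\sqrt{-p})$. By Deuring's theorem \cite[Chapter 13]{Lan}, a reduction $\ov E$ of $E$ over $\ov\F_\ell$ is supersingular. Thus $\End(\ov E)\otimes\Z_p$ is the ring of $2\times2$ matrices over $\Z_p$, on which the trace pairing is perfect. The endomorphism $\phi$ has degree $p$, so it is not divisible by $p$. Hence $\ov E\times\ov E\subset X_{\ov\F_\ell}$ contains a curve of degree prime to $p$.

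Apply the Main Theorem with $m=1$. We get $I_{n,d}(\C)\subset J$. For infinitely many $\ell$, we also get a homogeneous element $\gamma_\ell\in I_{n,d}(\ov\F_\ell)\setminus J$. This proves the first assertion.

By Remark~\ref{bounded}, we may take the degrees of the $\gamma_\ell$ to be at most some $e$ independent of $\ell$. Choose an open subscheme $U'$ of a representation of $G$ over $\Z$ on which $G$ acts freely, whose complement has codimension greater than $e$ in every fiber, and whose quotient is the product of a Grassmannian and a projective space. The smooth $\Z$-scheme $Y=(U\times U')/G$ computes the cohomology of $\Xcal_{n,d}$ in degrees at most $2e$.

Its generic fiber has a smooth compactification with normal crossings boundary, which spreads out over an open subset of $\Spec\Z$. By smooth and proper base change, for all but finitely many $\ell$ we have an isomorphism
\[
H^*(Y_{\ov\F_\ell},\Z_p)\cong H^*(Y(\C),\Z)\otimes\Z_p
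\]
compatible with Chern classes.

For such an $\ell$, the class $\gamma_\ell$ vanishes in the left-hand side. So some multiple of $\gamma_\ell$ by an integer prime to $p$ vanishes in $H^*(\Xcal_{n,d},\Z)$. Since $p\in J$, this multiple is not in $J$. It is therefore nonzero in the Chow ring of $\Xcal_{n,d}$ over $\C$.
\end{proof}

\end{document}
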